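\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal{N}(\vec n)}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}[1]{\mathrm{#1}}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}

\begin{document}

\title{Optimal time--space trade-offs for ordered trees\\ with a given degree distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\N$ count the ordered trees on $n$ nodes with degree distribution $\vec n$.
Tsur [2018] stored such a tree in $\log\N+O(n/\log^t n)$ bits with constant query time, for constant $t$.
We obtain this space with query time $O(t)$ for all $t\le c\log n/\log\log n$, where $c>0$ is a constant, and we show that this trade-off is optimal.
The parent, child, child rank, degree, subtree size and lowest common ancestor queries are supported in the whole range.
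Depth, height and level ancestor take $O(t)$ time when $t\le\log^{1-\Omega(1)}n$, and also in the whole range if $\log\N$ is replaced by $2n$.
The latter result improves the redundancy $n/(\frac{\log n}{t})^t$ of Navarro and Sadakane [TALG 2014].
We get the same improvement for range minimum queries and for select on bit vectors.
\end{abstract}

\section{Introduction}

A succinct representation of an ordered tree answers navigation queries while using little more than the information-theoretic minimum of space.
The excess is called the \emph{redundancy}.
Many representations with $2n+o(n)$ bits and constant query time are known~\cite{Jacobson,MR,BDMRRR,GRRR,FM,NS}.
The one of Navarro and Sadakane~\cite{NS} has redundancy $O(n/\log^t n)$ for any constant $t$.

Less space suffices when the degrees are prescribed.
Write $n_d$ for the number of nodes with $d$ children, and $\N$ for the number of trees with \emph{degree distribution} $\vec n=(n_0,\ldots,n_{n-1})$.
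Jansson et al.~\cite{JSS} and Farzan and Munro~\cite{FM} achieved $\log\N+o(n)$ bits.
Tsur~\cite{Tsur} lowered the space to $\log\N+O(n/\log^t n)$ for any constant $t$, with constant time for the queries in Table~\ref{tab}.

The structures of~\cite{NS,Tsur} are built on the aB-tree of \Pat~\cite{Pat}.
An aB-tree node reads the labels of all its children from $O(1)$ words, so its fan-out shrinks as the labels get longer.
For query time $t$ this gives redundancy $n/(\frac{\log n}{t})^t$, whereas the lower bound of \Pat{} and Viola~\cite{PV} for rank queries is $n/(\log n)^{O(t)}$.
At $t=\Theta(\log n/\log\log n)$ the first bound is only $n^{1-o(1)}$.
Yu~\cite{Yu} closed this gap for rank on bit vectors, using polynomial approximations of binomial coefficients.
To our knowledge it has remained open for select (see~\cite{LZ}), for range minimum queries (see~\cite{Liu}), and for trees.

We prove the following for every $1\le t\le c\log n/\log\log n$.
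Here $c>0$ and all the hidden constants are absolute.
\begin{enumerate}
\item A tree can be stored in $\log\N+O(n/\log^t n)$ bits so that the queries in the upper part of Table~\ref{tab} take $O(t)$ time.
If $t\le\log^{1-\Omega(1)}n$, the same holds for the entire table (Theorem~\ref{thm:main}).
\item With $2n+O(n/\log^t n)$ bits, the entire table is supported in $O(t)$ time for all $t$.
Range minimum queries, and rank and select on bit vectors, have the same trade-off (Theorem~\ref{thm:plain}).
\item The trade-off in item~1 is optimal for worst-case $\vec n$, up to a constant factor in the time (Theorem~\ref{thm:lower}).
\end{enumerate}
In particular, redundancy $n^{1-\Omega(1)}$ is reached with query time $O(\log n/\log\log n)$ instead of $O(\log n)$.
One case is left open.
If the space is $\log\N+O(n/\log^t n)$, $t=\log^{1-o(1)}n$, and the three queries in the lower part of the table are required, then our query time exceeds $t$ by a factor of up to $O(\log\log n)$.

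\begin{table}
\caption{The queries. Nodes are named by their preorder numbers.\label{tab}}
\medskip\centering
\begin{tabular}{ll}
\toprule
Query & Answer\\
\midrule
$\q{parent}(x)$, $\q{lca}(x,y)$ & Parent; lowest common ancestor.\\
$\q{degree}(x)$, $\q{num\_descendants}(x)$ & Number of children; number of proper descendants.\\
$\q{child\_select}(x,i)$, $\q{child\_rank}(x)$ & Child number $i$; place of $x$ among its siblings.\\
$\q{pre\_rank}(x)$, $\q{pre\_select}(i)$ & Conversion to and from preorder (trivial here).\\
\midrule
$\q{depth}(x)$, $\q{height}(x)$ & Distance to the root; to the deepest descendant.\\
$\q{level\_ancestor}(x,i)$ & Ancestor at distance $i$.\\
\bottomrule
\end{tabular}
\end{table}

The main component is an aB-tree whose fan-out stays $\log^{\Omega(1)}n$ even for labels of $\Theta(\log n)$ bits.
As in~\cite{Yu}, we make the prefix sums of the children independent given a short signature.
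However, the sum of many degrees can have an irregular distribution, and we also need minima, so explicit approximations are not available.
We use three ingredients instead.
The first is a general decomposition of a product of four bounded matrices.
The second is that the min-entropy of a sum can grow quickly at only a few scales, and at the other scales the decomposition applies.
The third handles the inputs on which the decomposition fails: a node may be slow, but a substring with many slow nodes on one path is so compressible that we can afford to store it separately.
Paying for hard inputs with their compressibility is also the approach of Liang and Zhou~\cite{LZ}.
For small $t$ we use a simpler component, which follows the plan of~\cite{Tsur} with a different tree decomposition.

Section~\ref{sec:codes} collects the basic tools, and Section~\ref{sec:tree} gives the component for small $t$.
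The matrix decomposition is in Section~\ref{sec:matrix} and the new aB-tree is in Section~\ref{sec:ab}.
Section~\ref{sec:ds} assembles the data structures and proves the lower bound.

\section{Codes and walks}\label{sec:codes}

The model is the word RAM with words of $\Theta(\log n)$ bits.
Lookup tables are counted in the space, and we do not consider construction time.
We assume that $n$ is large and put $w=\lceil\log n\rceil$.
Throughout, $L$ is an integer with $w\le L\le n^{c_0}$, for a small enough constant $c_0$, and
\[ \tau=\lceil \log L/\log(w/\log L)\rceil. \]
Let $p$ be a distribution on the nonnegative integers whose nonzero probabilities are at least $1/n$.
As in~\cite{Pat,Tsur}, the \emph{weight} $e(d)$ of a number $d$ in the support is $\log(1/p_d)$, rounded up to a multiple of $L^{-2}$.
Thus $e(d)\le w$ and $2^{-e(d)}\le p_d$.

\subsection{Codes}

We use a form of the spill-over representation~\cite{Pat}.
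Fix an integer $Q\ge2$.
A \emph{code} is a set $\{0,\ldots,K2^M-1\}$ with $1\le K\le4Q$.
Its elements, written in binary, are \emph{codewords}.
The lowest $M$ bits of a codeword are its \emph{tail}, and the rest is its \emph{spill}.
A \emph{cube} of dimension $M$ is a set identified with $\{0,1\}^M$, so a code is a union of $K$ cubes.

\begin{lemma}\label{lem:union}
A disjoint union of $k\ge1$ cubes, of total size $N$, can be injected into a code of size at most $(1+2/Q)N$.
The leading $O(\log(kQ))$ bits of a codeword determine the cube, and the element of the cube is a suffix of the codeword.
\end{lemma}
\begin{proof}
Raise every dimension to at least $M_0=\max(0,\lfloor\log(N/kQ)\rfloor)$, which adds at most $N/Q$ elements.
Give the cubes consecutive intervals of integers, in order of nonincreasing dimension.
Each interval starts at a multiple of its length.
Hence the element is a suffix, and the bits above the lowest $M_0$ determine the cube.
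Finally, round the total up to a multiple of $2^M$, where $M=\max(0,\lfloor\log(N/Q)\rfloor)$.
This adds at most $N/Q$ elements, and $K\le(1+2/Q)2Q\le4Q$.
\end{proof}

Codewords added by padding are never stored, but we always include them in our counts.
In every construction below, the tail of a child is a substring of the codeword of its parent.
A query holds its current codeword as a scratch buffer followed by a range of the stored bits.
Moving to a child deletes a prefix and a suffix and prepends a spill, which takes constant time.

We will have families of codes indexed by \emph{labels}.
The \emph{head} of a codeword is the pair of its label and its spill.

\begin{lemma}\label{lem:slow}
Take $r$ families, each of $Q^{O(1)}$ codes, and consider the tuples that have one codeword from each family.
Suppose that a deterministic automaton with $Q^{O(1)}$ states, which reads the heads in order, accepts $N\ge1$ tuples.
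These tuples can be injected into a code of size at most $(1+2/Q)^{r+1}N$.
All the heads and the locations of all the tails are found in $O(r)$ time, using tables of size $rQ^{O(1)}$.
\end{lemma}
\begin{proof}
We build a code $C_{i,s}$ for the prefixes of length $i$ that lead to state $s$.
Fix the previous state $s'$, the spill in $C_{i-1,s'}$, and the $i$-th head.
What remains is a cube, namely the tail in $C_{i-1,s'}$ followed by the $i$-th tail.
Unite these cubes by Lemma~\ref{lem:union}, and at the end unite the codes of the accepting states.
Decoding undoes the steps in reverse order, with one lookup for each.
\end{proof}

\subsection{Walks}

The \emph{walk} of a string $d_1\cdots d_m$ of nonnegative integers is $S(i)=\sum_{j\le i}(d_j-1)$.
Position $i<m$ belongs to the letter $d_{i+1}$, and $S(m)$ is stored separately.
The \emph{walk queries} ask for $S(i)$, for the minimum of $S$ on a range, and for the first or last position in a range with $S\le x$.
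In the \emph{binary case} all letters are $0$ or $2$.
In that case we add queries for the maximum on a range, the number of positions of a range that attain its minimum, the $k$-th such position, and the $k$-th occurrence of a letter.

The \emph{summary} of a string consists of its length, its sum $S(m)$, and the minimum of $S(0),\ldots,S(m-1)$.
In the binary case it also contains their maximum and the number of minima.
The summaries of strings determine the summary of their concatenation.

For a string that is split into parts, the \emph{part queries} ask for:
\begin{itemize}
\item the part that contains a given position, and the starting position and starting value of a part;
\item the summary of a range of parts, and the first or last part of a range that reaches a value at most $x$;
\item in the binary case, the part that contains the $k$-th minimum of a range of parts, or the $k$-th occurrence of a letter.
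\end{itemize}
Suppose that a string is split recursively down to single letters.
Then a walk query takes $O(1)$ descents from the root, with $O(1)$ part queries at each node.
Two descents to the ends of the query range divide it into ranges of siblings, and a third one locates the answer.
This is the range min-max tree algorithm of~\cite{NS}.
It enters only substrings that meet the query range or contain the answer.

The top level of our structures is also essentially that of~\cite{NS}.

\begin{lemma}\label{lem:top}
Let a string of length $O(n)$ with $|S|=O(n)$ be split into $r$ parts.
\begin{enumerate}
\item[(a)] Part queries can be answered in $O(\log\log n)$ time using $O(rw)$ bits.
\item[(b)] In the binary case, if $r=O(n/L)$ and the parts have length at most $L$, they can be answered in $O(\tau)$ time using $O(nw^2/L)+\tilde O(n^{3/4})$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
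Store the starting position, starting value and summary of each part.
Store also constant-time, linear-space range minimum and maximum structures over the parts~\cite{BF1}.
In the binary case, list the parts sorted by minimum and then by position, with prefix sums of their numbers of minima.
The parts that attain the minimum of a range are consecutive in this list, and the first and last of them are found by range minimum queries.

Apart from the search for a value at most $x$, every query is now reduced to predecessor search among $O(r)$ integers of size $O(n)$.
For (a) we use y-fast tries~\cite{Willard}.
For (b) we use the bit vector of~\cite{Pat}, which has length $u$ and $r$ ones, takes $\log\binom ur+u/(\frac{\log u}{k})^k+\tilde O(u^{3/4})$ bits, and answers rank and select in $O(k)$ time.
A suitable $k=O(\tau)$ makes the middle term $O(n/L)$.

For the forward search, let the parent of a part be the next part with a smaller minimum.
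We need the nearest ancestor whose minimum is at most $x$, which is a weighted ancestor query~\cite{FaM}.
The backward search is symmetric.
For (a), keep a predecessor structure on each heavy path of this forest.
The ancestors of a node meet $O(\log n)$ heavy paths, and we find the right one by binary search, using constant-time level ancestors~\cite{BF2} in the tree of paths.

For (b), each node stores the minima of its ancestors at distances $1,2,4,\ldots$ in a fusion tree~\cite{FW}.
After the longest jump that stays above $x$, the answer lies on the ladder~\cite{BF2} of the node reached.
The ladders have $O(r)$ nodes in total, and the minima of a child and its parent differ by at most $L$.
So one bit vector of length $O(n)$ with $O(r)$ ones supports the search on all the ladders.
\end{proof}

\section{Tree decomposition}\label{sec:tree}

Let $p_d=n_d/n$ and $H=\sum_{d:n_d>0}n_d\log(n/n_d)$.
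We view the balanced parenthesis string of a tree as a binary string, with $2$ for an opening parenthesis and $0$ for a closing one.

\begin{lemma}\label{lem:small}
A tree can be stored in $H+O(nw^2/L)+\tilde O(n^{3/4})$ bits so that walk queries on its parenthesis string take $O(\tau)$ time.
\end{lemma}
\begin{proof}
A \emph{piece} is a pair $(X,Y)$ of strings, called its \emph{intervals}, such that $XY$ is nonempty and balanced, and one of the following holds.
Either $Y$ is empty, and the piece is a \emph{forest}, or the first symbol of $X$ matches the last symbol of $Y$, and the piece is a \emph{context}.
The \emph{hole node} of a context is the deepest node that opens in $X$ and closes in $Y$.
The degrees of all the other nodes of a piece must be in the support of $p$, and the sum of their weights is the weight of the piece.
The label of a piece consists of the summaries of $X$ and $Y$, the weight, the number of roots, and the number of children that the hole node has in the piece.

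Cut a balanced string into $b$ blocks.
As in~\cite{Jacobson,MR}, a parenthesis is \emph{far} if its match is in another block.
In each block the far closing parentheses precede the far opening ones.
A far opening parenthesis owns the symbols after it, up to the next far parenthesis or the end of the block.
Symmetrically, a far closing parenthesis owns the symbols before it.
The remaining symbols of a block, if any, form a forest.
The far pairs that join two given blocks, together with the symbols they own, form a context.
The joined pairs of blocks do not cross, so there are at most $3b$ pieces.
Only a hole node can have children outside its own piece.

We first apply this to the tree, with blocks of length $L$.
A piece with $\ell=\max(|X|,|Y|)>1$ is then decomposed recursively, by cutting each of $X$ and $Y$ into blocks of length $\lceil\ell/B\rceil$.
Here $B=\lfloor\gamma w/\log L\rfloor$ for a small constant $\gamma$.
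Since $c_0$ is small, $B\ge\sqrt{w/\log L}\ge2$ and the depth of the recursion is $O(\tau)$.
Only one piece has $\ell=1$.

The \emph{description} of a piece consists of the labels of its $O(B)$ children and the order of their intervals.
It determines how the children are nested, and hence the degrees of their hole nodes.
The hole node of the piece, if it has one, is among these nodes.
So the description determines the label.

Now replace each child by any piece with the same label.
Every interval stays in its block.
The far parentheses of the new string are exactly those matched between the two intervals of a new context, and they own these intervals.
Hence the result is a piece with the same description, whose children are the replacements.
The set of pieces with a given label is therefore a disjoint union, over $L^{O(B)}$ descriptions, of products of such sets.

Take $Q=L^2$.
A description and the spills of the children define a cube, which is the concatenation of the tails.
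We unite these $L^{O(B)}$ cubes by Lemma~\ref{lem:union}.
One lookup recovers the description and the spills, and further lookups answer the part queries on $X$ and on $Y$.
For small $\gamma$ the tables take $O(\sqrt n)$ bits.

By induction, for a piece with $\nu\le L$ nodes the total padding factor is at most $(1+2/Q)^{\nu\lceil\log\ell\rceil}\le2$.
A piece with a given label is determined by the preorder rank of its hole node and the degree sequence of its other nodes.
Since $\sum_d2^{-e(d)}\le1$, a label of weight $e$ has at most $L2^e$ pieces.
So a top-level piece, with its label and a pointer, takes $e+O(w)$ bits.
There are $O(n/L)$ such pieces, of total weight at most $H+n/L^2$.
Apply Lemma~\ref{lem:top}(b) to their intervals.
\end{proof}

\section{Matrix decomposition}\label{sec:matrix}

The next lemma approximates a matrix product from below by a few integer matrices of rank one.
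The one-sided error is essential, since every term will have to encode actual inputs.
The proof combines dependent random choice (see~\cite{FS}) with sampling of the middle index, in the spirit of Croot and Sisask~\cite{CS}.

\begin{lemma}\label{lem:matrix}
Let $G_1,\ldots,G_4$ be $v\times v$ matrices of nonnegative integers, where the entries of $G_i$ are at most $g_i>0$.
Let $G=G_1G_2G_3G_4$, $g=g_1g_2g_3g_4$ and $0<\eta<1/4$.
There are $O(\eta^{-13}\log 2v)$ pairs $a_\kappa,b_\kappa$ of nonnegative integer vectors such that for all $x,y$,
\[ G(x,y)-7\eta v^3g\le\sum_\kappa a_\kappa(x)b_\kappa(y)\le G(x,y). \]
\end{lemma}
\begin{proof}
Let $r=\lceil4\eta^{-12}\ln 2v\rceil$.
If $v<r/\eta$, use the $v$ columns of $G_1G_2$ and the $v$ rows of $G_3G_4$.
Assume now that $v\ge r/\eta$.
Put $f_i=G_i/g_i$ and $f=G/(v^3g)$.
With expectations over uniform indices, define
\[ \alpha_z(x)=\E_uf_1(x,u)f_2(u,z),\quad
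\beta_z(y)=\E_{u'}f_3(z,u')f_4(u',y),\quad
\phi(u,u')=\E_zf_2(u,z)f_3(z,u'). \]
All these values are in $[0,1]$, and $f(x,y)=\E_z\alpha_z(x)\beta_z(y)$.

Call $z$ \emph{bad} if
\[ \E_{u,u'}f_2(u,z)f_3(z,u')\mathbf 1[\phi(u,u')<\eta^3]>\eta^2/2. \]
The left side has average at most $\eta^3$ over $z$, so the fraction of bad indices is at most $2\eta$.
Suppose that $z$ is not bad and $\alpha_z(x),\beta_z(y)\ge\eta$.
Then
\begin{align}
f(x,y)&=\E_{u,u'}f_1(x,u)\phi(u,u')f_4(u',y)\notag\\
&\ge\eta^3\,\E_{u,u'}f_1(x,u)f_2(u,z)f_3(z,u')f_4(u',y)\mathbf 1[\phi(u,u')\ge\eta^3]\notag\\
&\ge\eta^3\bigl(\alpha_z(x)\beta_z(y)-\eta^2/2\bigr)\ge\eta^5/2.\label{eq:drc}
\end{align}

Obtain $\bar\alpha_z,\bar\beta_z$ by replacing with $0$ all values below $\eta$, and all values for bad $z$.
Then $\bar f(x,y)=\E_z\bar\alpha_z(x)\bar\beta_z(y)$ satisfies $f-4\eta\le\bar f\le f$.
By Hoeffding's inequality and a union bound, there are $z_1,\ldots,z_r$ such that
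$\hat f(x,y)=\frac1r\sum_\kappa\bar\alpha_{z_\kappa}(x)\bar\beta_{z_\kappa}(y)$
is within $\eta^6/2$ of $\bar f$ everywhere.
Thus $\hat f\ge f-5\eta$.
Wherever $\hat f>0$, inequality~\eqref{eq:drc} applies and gives $\hat f\le(1+\eta)f$.

Let $\omega=\lfloor(1-\eta)v/r\rfloor$, so that $(1-2\eta)v\le\omega r\le(1-\eta)v$.
The vectors $a_\kappa=vg_1g_2\bar\alpha_{z_\kappa}$ and $b_\kappa=\omega vg_3g_4\bar\beta_{z_\kappa}$ are integral, and
$\sum_\kappa a_\kappa(x)b_\kappa(y)=\omega rv^2g\hat f(x,y)$.
Both inequalities follow.
\end{proof}

\section{aB-trees with long labels}\label{sec:ab}

This section proves the following theorem.

\begin{theorem}\label{thm:walk}
Let $p$ have mean at most $1$, and let $\log L\ge w^{0.99}$.
Let $d_1\cdots d_m$ be a string over the support of $p$, with $m\le2n$ and $\sum_id_i\le2n$.
It can be stored in
\[ \sum_i\log(1/p_{d_i})+O(nw/L+\sqrt n) \]
bits so that walk queries take $O(\log L/\log w)$ time.
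If $p_0=p_2=1/2$, this includes the queries of the binary case.
\end{theorem}

In this section, the binary case means $p_0=p_2=1/2$.
The parameters are
\[ B=\lceil w^{0.01}\rceil,\qquad h=B^3,\qquad h'=B^5,\qquad\eps=2^{-h},\qquad R=2^{2h},\qquad Q=L^{13}. \]
Note that any quantity of the form $2^{O(Bh')}$ is smaller than $L$.

\subsection{Splitting a string}

A string of length $1<\ell<4B$ is split into its letters.
For $4B\le\ell\le L$, put $J=\lfloor\ell/2B\rfloor\ge\ell/4B$ and use the split given by the next lemma.

\begin{lemma}\label{lem:split}
There are an integer $\Delta\ge1$ and a split of $\ell$ into $B$ lengths in $[J,2\ell/B]$, such that $\ell$ independent letters from $p$ satisfy the following with probability at least $1-\eps^{3/2}$.
\begin{enumerate}
\item[(i)] Any two values of the walk differ by at most $\eps^{-5}\Delta$.
\item[(ii)] If $\Delta>1$, the minima of the walk on the first $B-1$ parts differ pairwise by at least $\Delta$.
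In the binary case, so do the maxima.
\end{enumerate}
In the binary case with $\ell\ge\eps^{-10}$, we also have $\Delta>1$ and $\eps^{-5}\Delta\le J$.
\end{lemma}
\begin{proof}
Let $F_j=-\min_{i\le j}S(i)$ for an infinite random string.
Let $A\ge1$ be the least integer with $\Pr[F_\ell\ge A]\le1/2$, and let $\Delta=\max(1,\lfloor\eps^2A\rfloor)$.
Thus $A\le2\eps^{-2}\Delta$.

The walk descends in unit steps, so the Markov property gives $\Pr[F_\ell\ge2hA]\le\eps^2$.
The process $S+2hA$, stopped at $0$, is a nonnegative supermartingale.
Hence $S$ exceeds $2hA\eps^{-2}$ before reaching $-2hA$ with probability at most $\eps^2$.
So (i) fails with probability at most $2\eps^2$.

Let $\phi=\sum_{j\le\ell}\Pr[F_j=0]$.
Restarting the walk at its first visit to $-k$ shows that
\[ \sum_{j\le\ell}\Pr[F_j=k]\le\phi\quad\text{for all }k,\qquad
\sum_{j\le2\ell}\Pr[F_j=k]\ge\phi/2\quad\text{for }0\le k<A. \]
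Summing the second inequality over $k$ gives $A\phi/2\le2\ell+1$, so $\phi\le5\ell/A$.

For each $1\le i<B$, choose the end of part $i$ independently and uniformly among the $J$ integers starting at $\lfloor i\ell/B\rfloor$.
The lengths are then in the required range.
Condition on the first $i-1$ parts and their letters.
The length of part $i$ is uniform over $J$ values, so its minimum takes any given value with probability at most $\phi/J\le20B/A$.
If $\Delta>1$, it follows that two minima are closer than $\Delta$ with probability at most $20B^3\Delta/A\le20B^3\eps^2$.
In the binary case the maxima are symmetric.
Fix a split for which the failure probability is at most its average.

The last claim holds because $A=\Theta(\sqrt\ell)$ for the simple random walk.
\end{proof}

Until Section~\ref{sec:store}, all strings have letters at most $L^2$.
The weight of a string is the sum of the weights of its letters, and its \emph{vector} is the pair $y=(s,e)$ of its sum and its weight.
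Let $P_\ell(y)$ be the sum of $2^{-e}$ over the strings of length $\ell$ with vector $y$, and let $\pi_\ell=\max_yP_\ell(y)$.

The function $P_\ell$ is the $\ell$-fold convolution of $P_1$.
By Markov's inequality, the total mass of $P_1$ is in $[1-2L^{-2},1]$.
In particular, $\pi_\ell$ is nonincreasing.
For $\ell\le RL$, the function $P_\ell$ has mass at least $1/2$ on at most $wL^8$ points, so $\pi_\ell\ge L^{-10}$.

A length $\ell\le L$ is \emph{good} if $\ell\ge\eps^{-10}$ and $\pi_{R\ell}\ge2^{-h'}\pi_J$.
Otherwise it is \emph{bad}.
For a good $\ell$ and $J\le\ell'\le\ell$, define
\[ V(\ell')=\{y:P_{\ell'}(y)\ge2^{-2h'}\pi_J\}. \]
This set has at most $v=\lfloor2^{2h'}/\pi_J\rfloor$ elements.

\begin{lemma}\label{lem:good}
A root-to-leaf path of the recursive split contains $O(h+\log L/B^2)$ bad lengths.
For a good $\ell$, the mass of $P_{\ell'}$ outside $V(\ell')$ is at most $\eps^{3/2}$.
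\end{lemma}
\begin{proof}
The lengths on a path decrease by a factor of at least $2$ in each step, so $O(h)$ of them are below $\eps^{-10}$.
For each other bad length, the monotone function $-\log\pi$ grows by more than $h'$ on $[J,R\ell]$.
Every point lies in $O(h)$ of these intervals, and the total growth is at most $10\log L$.
So there are $O(h\log L/h')$ such lengths.

Write $P_{\ell'}=P'+P''$, where $P''$ is the part outside $V(\ell')$, and let $\rho$ be the mass of $P''$.
Then
\[ P_{R\ell'}=(P')^{*R}+\sum_{j<R}(P')^{*j}*P''*P_{\ell'}^{*(R-1-j)}. \]
Taking maxima gives
\[ 2^{-h'}\pi_J\le\pi_{R\ell'}\le(1-\rho)^{R-1}\pi_J+R\,2^{-2h'}\pi_J. \]
Hence $(1-\rho)^{R-1}\ge2^{-h'-1}$, and $\rho\le(h'+1)/(R-1)\le\eps^{3/2}$.
\end{proof}

\subsection{The codes}

We build a family of codes for each length $\ell\le L$, by induction on $\ell$.
A label consists of a summary, a weight $e$, and a \emph{counter} $k\ge0$.
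The \emph{mass} of a codeword is $2^{-e}$.
Mass adds over sets and multiplies over tuples.
A label is \emph{kept} if its code has mass at least $n^{-C}$, where $C\ge2$ is a constant chosen in Section~\ref{sec:store}.

For $\ell=1$, each letter has a code of size one, with counter $0$.
For $\ell>1$, a \emph{tuple} consists of one codeword with a kept label for each part of the split.
We call these codewords the children.
If $\ell$ is good, we will classify the tuples as regular or irregular.
The label of a tuple has the summary of the concatenation and the sum of the weights.
Its counter is the largest counter of a child, plus $1$ if the tuple is irregular.

In addition, for each summary of a string of length $\ell$ we create one \emph{stub}, whose label has this summary, weight $w$, and counter $0$.
A stub will stand for a substring that is stored elsewhere.
The labels of letters and of stubs are kept.
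The code of a label represents all the tuples and stubs with that label.

We maintain two invariants.
\begin{enumerate}
\item[(I1)] For each summary and weight, compare the total mass of the codes with the sum of $2^{-e}$ over the corresponding strings of length $\ell$.
The amounts by which the former exceeds the latter add up to at most $(1+L^{-12})^{\ell-1}-1\le L^{-10}$.
\item[(I2)] The codes with counter $k$ have total mass at most $2(18B)^j\eps^k$, where $j$ is the height of the recursive split of $\ell$.
\end{enumerate}
Both hold for $\ell=1$.
Since $(18B)^j=L^{O(1)}$, they imply that a kept label with tail length $M$ satisfies
\begin{equation}\label{eq:kept}
k=O(w/h)\qquad\text{and}\qquad|M-e|=O(w).
\end{equation}
So there are $L^{O(1)}$ labels and heads, with an exponent that does not depend on $C$.
We now assume the invariants for all lengths below $\ell$.

\subsection{Regular tuples}

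Let $\ell$ be good.
The \emph{leader} of a tuple is the first child with the largest counter.
Removing the leader and the last child leaves at most two intervals of children.
From the end of each interval remove at most three more children, so that its length is divisible by four.
The remaining nonempty intervals are the \emph{runs}, and the at most eight removed children are \emph{special}.
Each run is divided into \emph{groups} of four consecutive children.

Number the children of a run $1,\ldots,4q$.
Let $x_i=(s_i,e_i)$ be the sum of the vectors of the first $i$ children.
Let $V_0=\{(0,0)\}$, and let $V_i=V(\ell')$, where $\ell'$ is the total length of these $i$ children.
Let $\mu_i$ be $s_{i-1}$ plus the minimum of child $i$, and call $\lfloor\mu_i/\Delta\rfloor$ the \emph{coarse minimum}.
In the binary case, define coarse maxima in the same way.
If child $i$ has tail length $M_i$, put
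\[ \delta_i=M_i-\lfloor e_i\rfloor+\lfloor e_{i-1}\rfloor. \]
The \emph{type} of child $i$ consists of its counter, $\delta_i$, its coarse minimum, and in the binary case its coarse maximum.
It is determined by $x_{i-1}$ and the head of the child.
The first two conditions on a run are these.
\begin{enumerate}
\item[(R1)] $x_i\in V_i$ for all $i$.
\item[(R2)] $|\mu_i|\le\eps^{-5}\Delta$ for all $i$, and if $\Delta>1$ then the coarse minima are distinct.
In the binary case the same holds for the maxima.
\end{enumerate}
By~\eqref{eq:kept}, at most $2^{11h}$ types are allowed by (R2).

Fix a group and four allowed types.
For each child $i$ of the group, form a matrix indexed by $V_{i-1}\times V_i$ and pad it with zeros to size $v\times v$.
Its entry $(x,x')$ counts the heads with vector $x'-x$ that have the given type when $x_{i-1}=x$.
The codewords with one such head have total mass
\begin{equation}\label{eq:head}
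2^{M_i-(e_i-e_{i-1})}=2^{\delta_i+\{e_{i-1}\}-\{e_i\}},
\end{equation}
where braces denote fractional parts.
By (I1), the codewords with a given vector have mass at most $\pi_J+L^{-10}\le2\pi_J$.
So the entries are at most $g_i=4\pi_J2^{-\delta_i}$.

Let $G$ be the product of the four matrices.
Then $G(x,x')$ counts the quadruples of heads that lead from $x$ to $x'$, have the given types, and stay in the sets $V_i$.
Apply Lemma~\ref{lem:matrix} with $\eta=2^{-9h'}$ to get $2^{O(h')}$ pairs $a_\kappa,b_\kappa$, and discard the pairs that contain a zero vector.
For every $x,x'$, fix an injection of
\[ \{(\kappa,\alpha,\beta):0\le\alpha<a_\kappa(x),\ 0\le\beta<b_\kappa(x')\} \]
into these quadruples.
The third condition is the following.
\begin{enumerate}
\item[(R3)] The heads of every group are in the image of the corresponding injection.
\end{enumerate}
A tuple is \emph{regular} if its runs satisfy (R1)--(R3).
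Once the position of the leader is fixed, these conditions do not involve its codeword.

\begin{lemma}\label{lem:irregular}
Fix the position of the leader.
The choices of the other $B-1$ children that violate one of (R1)--(R3) have total mass at most $\eps$.
\end{lemma}
\begin{proof}
Conditions (R1) and (R2) depend only on summaries and weights.
By (I1), replacing the codewords by actual strings lowers the mass of a violation by at most $L^{-10}$.
For strings, Lemma~\ref{lem:good} bounds the mass violating (R1) by $B\eps^{3/2}$.
Since $2^{-e(d)}\le p_d$, Lemma~\ref{lem:split} bounds the mass violating (R2) by $\eps^{3/2}$.

For (R3), fix a group, its starting vector $x$, and four allowed types.
Let $\delta$ be the sum of the four values $\delta_i$.
By~\eqref{eq:head}, a quadruple of heads carries mass at most $2^{\delta+1}$.
There are at most $v$ endpoints $x'$, and for each the injection misses at most $7\eta v^3(4\pi_J)^42^{-\delta}$ quadruples.
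Summing also over the types, the missed mass is at most
\[ 2^{44h}\cdot14\eta\,(4v\pi_J)^4\le2^{44h+12-h'}\le\eps^2. \]
The children outside the group have total mass at most $2$, and there are fewer than $B$ groups.
Altogether the mass is at most $L^{-10}+(B+1)\eps^{3/2}+2B\eps^2\le\eps$.
\end{proof}

\begin{lemma}\label{lem:regular}
The regular tuples with a given label form a disjoint union of $L^{O(1)}$ cubes.
Given the cube and its element, any part query, and the head and tail location of any child, can be computed in constant time with tables of size $L^{O(1)}$.
\end{lemma}
\begin{proof}
Fix the position of the leader, the types in the runs, and the index $\kappa_j$ of every group $j$.
In a run with $q$ groups, define for $0\le j\le q$ the set of \emph{atoms}
\[ Z_j=\{(x,\beta,\alpha):x\in V_{4j},\ 0\le\beta<b_{\kappa_j}(x),\ 0\le\alpha<a_{\kappa_{j+1}}(x)\}. \]
Here $\beta$ is omitted for $j=0$ and $\alpha$ is omitted for $j=q$, and each vector $a,b$ is taken from the decomposition of its own group.
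The injections give a bijection between the possible head sequences of the run and $Z_0\times\cdots\times Z_q$.
Atoms $j-1$ and $j$ determine the heads of group $j$ and all its vectors $x_i$.

Since $|Z_j|=L^{O(1)}$, the binary expansion of $|Z_j|$ splits $Z_j$ into $O(\log L)$ cubes.
The \emph{signature} of a tuple consists of the data fixed above and the cube of each atom.
There are $2^{O(Bh')}\le L$ signatures.

Given the signature, we \emph{pin} $O(1)$ more values: the heads of the special children, the last atom of each run, and the two atoms around a group with the smallest coarse minimum of each run.
In the binary case we also pin the atoms around the largest coarse maximum.
By (R2), a child with the smallest coarse minimum attains the minimum of its run.
In the binary case $\Delta>1$, so it is the only such child, and the same holds for the maximum.
Hence the signature and the pinned values determine the label of the tuple.

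They also determine the total length of the tails, because in a run
\begin{equation}\label{eq:address}
M_1+\cdots+M_i=\lfloor e_i\rfloor+\delta_1+\cdots+\delta_i.
\end{equation}
So the tuples with a given signature and given pinned values form a cube.
An element of this cube lists the unpinned atoms, in fields of known lengths, and then all the tails.

By reading two atoms we obtain the head and the starting value of any child, and by~\eqref{eq:address} the location of its tail.
A range of children consists of $O(1)$ special children and ranges inside runs, so consider a range inside a run.
A lookup on the signature finds a child with the smallest coarse minimum, and in the binary case the child with the largest coarse maximum.
Decoding them gives the summary of the range and, in the binary case, the child that contains all its minima.

To find the first child that reaches a value at most $x$, measured from the start of the run, look up the first child with coarse minimum at most $\lfloor x/\Delta\rfloor$ and decode it.
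If it does not reach $x$, then $\Delta>1$ and its coarse minimum equals $\lfloor x/\Delta\rfloor$.
By (R2), the next such child, if there is one, has a smaller coarse minimum and is the answer.
The last such child is found symmetrically.

Finally, in the binary case the walk of a run stays within $\eps^{-5}\Delta\le J$ of its starting value.
So the $k$-th occurrence of either letter in the run is at distance $2k\pm(J+1)$ from its start.
This leaves $O(1)$ candidate children, which we decode.
\end{proof}

The other tuples are encoded by Lemma~\ref{lem:slow}.
For a bad length, the automaton only computes the label.
For a good length we use one automaton for each position of the leader.
It verifies this position, computes the label, and checks that the tuple is irregular.
For this it needs only running summaries and weights, the counters and types seen so far, and the last three heads, so it has $L^{O(1)}$ states.
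At such a node we decode all the children and answer a part query by scanning them, in $O(B)$ time.

The code of a label is obtained by applying Lemma~\ref{lem:union} to these codes, the cubes of Lemma~\ref{lem:regular}, and the stub if there is one.
Its size is at most $(1+2/Q)^{4B+2}$ times the number of tuples and stubs with the label.

\begin{lemma}\label{lem:inv}
Invariants (I1) and (I2) hold for $\ell$.
\end{lemma}
\begin{proof}
Let $\xi_i$ be the total excess in (I1) for child $i$.
The tuples have total excess at most $\prod_i(1+\xi_i)-1$.
There are at most $L^5$ stubs, of total mass at most $L^5/n\le L^{-13}$.
So the total excess $\xi$ for length $\ell$ satisfies
\[ 1+\xi\le(1+2/Q)^{4B+2}(1+L^{-13})\prod_i(1+\xi_i)\le(1+L^{-12})\prod_i(1+\xi_i). \]
There are at least two children, so (I1) follows.

For $k=0$, (I2) follows from (I1).
Let $k\ge1$ and $u=2(18B)^{j-1}\eps^k$.
There are at most $4B$ children, so the tuples that have a child with counter $k$ have mass at most $4B\cdot u\cdot2$.
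Any other tuple with counter $k$ is irregular, and its leader has counter $k-1$.
By Lemma~\ref{lem:irregular}, these tuples have mass at most $B\cdot(u/\eps)\cdot\eps$.
Padding at most doubles the sum, which gives $18Bu$.
\end{proof}

\subsection{Storing the string}\label{sec:store}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
At most $2n/L^2$ letters exceed $L^2$, and we store them explicitly.
Cut the rest of the string into $O(n/L)$ blocks of length at most $L$, and encode each block bottom-up.
Whenever a proper substring in the recursion gets a label that is not kept, we \emph{detach} it.
That is, we store its label and codeword separately, and continue with the stub that has the same summary.
We also store the label and codeword of every block.
Let $z$ be the number of detached substrings.

The endpoints of the blocks, the large letters and the detached substrings divide the string into $O(n/L+z)$ \emph{segments}.
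We apply Lemma~\ref{lem:top}(a) to the segments.
For each segment inside a block we record the innermost stored substring that contains it, with its starting position, its starting value and a pointer to its codeword.
All this, including the labels, takes at most $C_0w(n/L+z)$ bits, where $C_0$ does not depend on $C$.

Each letter of a block, and each of the $z$ stubs, contributes its weight to exactly one stored codeword.
A codeword of weight $e$ takes at most $e+2$ bits by (I1), and at most $e-C\log n+1$ bits if it is detached.
The total is therefore at most
\[ \sum_ie(d_i)+zw-z(C\log n-1)+C_0wz+O(nw/L). \]
For $C=C_0+2$, the terms that contain $z$ have a nonpositive sum.
Rounding the weights costs $O(n/L^2)$ bits, and the tables take $L^{O(1)}\le\sqrt n$ bits.

A walk query reduces to $O(1)$ part queries on the segments and $O(1)$ walk queries inside single segments.
The latter start from the recorded codeword.
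They never enter a stub, because a stub of that codeword covers no letter of the segment.

A descent visits $O(\log L/\log B)$ nodes, and takes constant time at each regular tuple.
It meets $O(h+\log L/B^2)$ bad lengths by Lemma~\ref{lem:good}.
The number of irregular tuples that it meets is at most the counter of the stored codeword.
The children of that codeword have kept labels, so this counter is $O(w/h)$.
The time is thus
\[ O\bigl(\log L/\log B+B(h+\log L/B^2+w/h)\bigr). \]
Since $Bw/h=O(w^{0.98})$ and $\log L\ge w^{0.99}$, this is $O(\log L/\log w)$.
\end{proof}

\section{The data structure}\label{sec:ds}

Let $c=c_0/2$, $1\le t\le c\log n/\log\log n$, and $L=\lceil\log^{t+2}n\rceil$.
Then $L\le n^{c_0}$, and the redundancies in Lemma~\ref{lem:small} and Theorem~\ref{thm:walk} are $O(n/\log^t n)$.

\begin{theorem}\label{thm:main}
A tree with degree distribution $\vec n$ can be stored in $\log\N+O(n/\log^t n)$ bits with either of the following guarantees.
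\begin{enumerate}
\item[(a)] The queries in the upper part of Table~\ref{tab} take $O(t)$ time.
\item[(b)] All the queries in Table~\ref{tab} take time
$O\bigl(t\log\log n\big/\log\frac{\log n}{t\log\log n}\bigr)$.
This is $O(t)$ if $t\le\log^{1-\gamma}n$ for a constant $\gamma>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By the cycle lemma, $\N=\frac1n\binom{n}{n_0,\ldots,n_{n-1}}$.
A tree has $\sigma=O(\sqrt n)$ distinct degrees, and the multinomial coefficient is at least $2^H/(n+1)^\sigma$.
Hence $H\le\log\N+O(\sqrt n\log n)$.

For (b) we use Lemma~\ref{lem:small} and the reductions of~\cite{NS}, which we recall.
Node $x$ opens at the $x$-th opening parenthesis, say letter $i$, and $x=(i+S(i))/2$.
It closes at the first $j>i$ with $S(j)<S(i)$.
Its depth is $S(i)-1$, it has $(j-i-1)/2$ proper descendants, and its height is $\max_{[i,j]}S-S(i)$.
Its ancestor at distance $k$ opens right after the last position before $i$ with $S\le S(i)-k-1$.
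The lowest common ancestor of the nodes that open at $i<i'$ has depth $\min_{[i,i']}S-1$.
The minima of $S$ on $[i,j-1]$ are at $i$ and at the closing parentheses of the children of $x$, which gives $\q{degree}$, $\q{child\_select}$ and $\q{child\_rank}$.
The time is $O(\tau)$, which is the stated bound.

For $t\le\log^{0.99}n$, (a) follows from (b).
Otherwise $\log L\ge w^{0.99}$.
We apply Theorem~\ref{thm:walk} to the degrees in preorder, with $p_d=n_d/n$, which has mean less than $1$.
This takes $H+O(n/\log^t n)$ bits, and a walk query takes $O(t)$ time.

For this walk, a node $u\le x$ is an ancestor of $x$, or $x$ itself, exactly when $S(u-1)$ is the minimum of $S$ on $[u-1,x-1]$.
The queries are answered as follows.
\begin{itemize}
\item $\q{degree}(x)=S(x)-S(x-1)+1$.
\item $\q{num\_descendants}(x)=j-x$ for the first $j\ge x$ with $S(j)<S(x-1)$.
\item $\q{child\_select}(x,i)=j+1$ for the first $j\ge x$ with $S(j)\le S(x)-i+1$.
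\item $\q{parent}(x)$ is the last $u<x$ with $S(u-1)\le S(x-1)$.
For this $u$, we have $\q{child\_rank}(x)=S(u)-S(x-1)+1$.
\item For $x<y$, $\q{lca}(x,y)$ is the last $u\le x$ with $S(u-1)\le\min_{[x-1,y-1]}S$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:plain}
Each of the following can be done with query time $O(t)$.
\begin{enumerate}
\item[(a)] Store any ordered tree in $2n+O(n/\log^t n)$ bits and answer all the queries in Table~\ref{tab}.
\item[(b)] Store $2n+O(n/\log^t n)$ bits for an array of $n$ numbers, and return the position of the leftmost minimum of any range without access to the array.
\item[(c)] Store $n$ bits in $n+O(n/\log^t n)$ bits and answer rank and select for both bit values.
\end{enumerate}
\end{theorem}
\begin{proof}
For $t\le\log^{0.99}n$, (a) follows from Theorem~\ref{thm:main}(b), since $\log\N\le2n$, and (c) is in~\cite{Pat}.
For larger $t$, apply the binary case of Theorem~\ref{thm:walk} to the parenthesis string or to the bit vector.

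For (b) we use the tree of Fischer and Heun~\cite{FH}.
The parent of index $i$ is the nearest earlier index with a value that is not larger, or an added root if there is none.
The indices then appear in preorder.
The answer for $[i,j]$ is $i$ if $\q{lca}(i,j)=i$.
Otherwise it is the child of $\q{lca}(i,j)$ on the path to $j$, which is found by $\q{depth}$ and $\q{level\_ancestor}$.
\end{proof}

\Pat{} and Viola~\cite{PV} proved that answering rank queries on $m$ bits, with $t$ probes to cells of $\Theta(\log m)$ bits, requires $m+m/(\log m)^{O(t)}$ bits.
So Theorem~\ref{thm:plain}(c) is optimal.
The same bound shows that the trade-off of Theorem~\ref{thm:main}(a) is optimal, and so is that of Theorem~\ref{thm:main}(b) when $t\le\log^{1-\gamma}n$.

\begin{theorem}\label{thm:lower}
Suppose that for every $\vec n$, the trees with $n$ nodes and degree distribution $\vec n$ can be stored in $\log\N+r$ bits so that $\q{num\_descendants}$ and $\q{child\_rank}$ take $t$ probes.
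Then $r\ge n/(\log n)^{O(t)}-O(\log n)$.
\end{theorem}
\begin{proof}
Let $m=n-3$, and let $b_1\cdots b_m$ be a bit string with $k$ ones.
Put $b_{m+1}=b_{m+2}=1$.
Consider the tree whose root has $k+2$ children, and in which node $i+1$ in preorder is a leaf if $b_i=1$ and has one child otherwise.
It consists of $k+2$ paths hanging from the root.
Its degree distribution is determined by $k$, and $\N=\binom{m+2}{k+2}\le2^{m+2}$.

For $1\le i\le m+1$, the path after the one that contains node $i+1$ starts at node $y=i+2+\q{num\_descendants}(i+1)$.
Therefore $b_1+\cdots+b_{i-1}=\q{child\_rank}(y)-2$.
Storing $k$ and the tree thus gives a rank structure with $m+r+O(\log n)$ bits and $O(t)$ probes, and the bound of~\cite{PV} applies.
\end{proof}

\end{document}
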